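\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nott}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{Optimal Bounds on the Waist of Unit Spheres of Uniformly Convex Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the waist of the unit sphere of a normed space in terms of its modulus of convexity. Up to a universal rescaling of distances, the bound is optimal for every modulus, dimension, codimension and radius. It improves a theorem of Y.~Memarian for all values of the parameters. For $2$-uniformly convex spaces we prove a comparison with the round sphere which has the best constant and contains Gromov's waist theorem. We also show that the analogous exact comparison for a general modulus is false.
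\end{abstract}

\section{Introduction}

Waist inequalities are isoperimetric inequalities in higher codimension. The model is Gromov's theorem \cite{Gr,Me1}: a continuous map $\mathbb{S}^n\to\R^k$ has a fiber whose tubular neighborhoods are at least as large as those of an equator $\mathbb{S}^{n-k}$. In codimension one, Gromov and Milman \cite{GM} showed that concentration of measure persists on the unit sphere of a uniformly convex space. Memarian \cite{Me2} extended their result to codimension $k$. His bound loses a factor larger than $(k+1)^{k+1}$, so that it tends to $0$ when $k$ is proportional to $n$, and it does not give back Gromov's theorem for a Euclidean norm. The later inequalities of Klartag \cite{Kl} and of Akopyan and Karasev \cite{AK} for general norms concern convex bodies and log-concave measures. For uniformly convex spheres we know of no earlier improvement of \cite{Me2}.

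In this paper we find the correct dependence on all the parameters. We first recall the invariant.

\begin{nott}
For a subset $Y$ of a metric space, $Y+\e$ is the set of points at distance at most $\e$ from $Y$.
\end{nott}

\begin{de}[Waist, \cite{Gr}]
A metric space $S$ with a measure $\mu$ has \emph{waist at least $w$ relative to $\R^k$} if each continuous $f:S\to\R^k$ has a fiber $f^{-1}(y)$ with $\mu(f^{-1}(y)+\e)\ge w(\e)$ for all $\e>0$ simultaneously.
\end{de}

Throughout, $1\le k\le n$ and $X$ is a real normed space of dimension $n+1$. Its unit sphere $S(X)$ carries the distance $\|x-x'\|$ and the conical probability measure $\mu$. Its modulus of convexity $\delta$ is extended by $+\infty$ on $(2,\infty)$. We put
\[
\e_0=\sup\Big\{\e:\ \delta(\e)\le \frac kn\Big\},\qquad
\Omega(\e)=\begin{cases}\frac12(\e/\e_0)^k&\text{if }\e\le\e_0,\\[2pt] 1-e^{-n\delta(\e)}&\text{if }\e>\e_0.\end{cases}
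\]

\begin{theo}\label{main}
For every continuous $f:S(X)\to\R^k$ there is $y\in\R^k$ such that $w(\e)=\mu(f^{-1}(y)+\e)$ satisfies
\begin{itemize}
\item[(a)] $\displaystyle w(\e)\ge\sum_{j=k}^n\binom nj p^j(1-p)^{n-j}$ for all $\e>0$, where $p=\min\{1,2\delta(\e)\}$;
\item[(b)] $w(\e)\ge\frac12\big(\frac{\e}{2\e_0}\big)^k$ for $0<\e\le\e_0$;
\item[(c)] $w(\e)\ge\frac12\big(\frac\e2\big)^k$ for $0<\e\le2$.
\end{itemize}
In particular, the waist of $S(X)$ relative to $\R^k$ is at least $\Omega(\e/2)$.
\end{theo}

The norm need not be smooth or strictly convex. The next theorem says that $\Omega$ is the right function.

\begin{theo}\label{optimal}
There is a universal constant $C_0$ with the following property. Let $\delta$ be the modulus of convexity of any normed space of dimension at least $2$, let $1\le k\le n$, and define $\Omega$ as above. Then there are a space $X'$ of dimension $n+1$, with modulus at least $\delta(\e/12)$, and a linear map $f:S(X')\to\R^k$ such that
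\[
\mu(f^{-1}(y)+\e)\le\Omega(C_0\e)\qquad\text{for all }y\in\R^k,\ \e>0.
\]
\end{theo}

Thus, in the class of spaces of modulus at least $\delta(\e/12)$, the bound $\Omega(\e/24)$ holds, and no valid bound exceeds $\Omega(C_0\e)$ at any $\e$.

For quadratic convexity we also obtain the exact constant. Let $w_E(\e)$ be the normalized volume of $\mathbb{S}^{n-k}+\e$ in $\mathbb{S}^n$, for the chordal distance. It equals $1$ for $\e\ge\sqrt2$, and otherwise
\begin{equation}\label{wE}
w_E(\e)=\frac{\int_0^{2\arcsin(\e/2)}\sin^{k-1}\theta\,\cos^{n-k}\theta\,d\theta}{\int_0^{\pi/2}\sin^{k-1}\theta\,\cos^{n-k}\theta\,d\theta}.
\end{equation}

\begin{theo}\label{round}
Suppose that $X$ is $2$-uniformly convex with constant $K\ge1$, that is,
\begin{equation}\label{bcl}
\|x+v\|^2+\|x-v\|^2\ge2\|x\|^2+2K^{-2}\|v\|^2\qquad(x,v\in X).
\end{equation}
Then the waist of $S(X)$ relative to $\R^k$ is at least $w_E(\e/K)$. For every $k$, every $K\ge1$ and every $K'\in(0,K)$, the same statement with $w_E(\e/K')$ is false for large $n$.
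\end{theo}

The case $K=1$ is Gromov's theorem, which our proof does not use. Subspaces of $L_q$, $1<q\le2$, satisfy \eqref{bcl} with $K=(q-1)^{-1/2}$, see \cite{BCL}, so their spheres have waist at least $w_E(\sqrt{q-1}\,\e)$.

Section 2 contains preliminaries, and Sections 3 to 5 prove the lower bounds. Section 6 gives the examples. One of them shows that the natural exact comparison with the round sphere for a general modulus is false. We do not determine the best numerical constants in Theorem \ref{main}. The last section compares our results with those of Memarian and of Gromov and Milman.

\section{Preliminaries}

We write $N=n+1$, $S=S(X)$, $B$ for the unit ball, and $\overline x=x/\|x\|$. We fix an auxiliary scalar product, with norm $|\cdot|$. A \emph{norming functional} at $z\in S$ is a linear form $\ell$ with $\|\ell\|_*=\ell(z)=1$.

\begin{de}[Modulus of convexity]
For $0\le\e\le2$,
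\[
\delta(\e)=\inf\Big\{1-\Big\|\frac{x+x'}2\Big\|:\ x,x'\in S,\ \|x-x'\|\ge\e\Big\}.
\]
\end{de}

We use the following classical facts, see \cite{Fi}, \cite[Section 1.e]{LT} and \cite{No}. The infimum does not change if $S$ is replaced by $B$. The function $\delta(\e)/\e$ is nondecreasing. Nordlander's inequality states that
\[
\delta(\e)\le\delta_E(\e):=1-\sqrt{1-\e^2/4}\le\e^2/4\qquad(\e\le2),
\]
so that $0<\e_0\le2$. Finally, Figiel proved that for a universal constant $L\ge1$,
\begin{equation}\label{figiel}
\delta(s)/s^2\le L\,\delta(t)/t^2\qquad(0<s\le t\le2).
\end{equation}

\begin{de}[Conical measure]
For a Borel set $A\subset S$,
\[
\mu(A)=\operatorname{vol}\{tx:\ x\in A,\ 0\le t\le1\}/\operatorname{vol}(B).
\]
If $C$ is a convex cone with nonempty interior, $\mu_C$ is the normalized restriction of $\mu$ to $C\cap S$. Weak limits of such measures are called \emph{convexly derived}.
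\end{de}

The \emph{homogeneous extension} of a probability measure $\nu$ on $S$ is the measure $m$ on $X$ given by
\[
\int g\,dm=\int_S\int_0^\infty g(tx)\,Nt^{N-1}\,dt\,d\nu(x).
\]
It satisfies $m(B)=1$ and $m(tA)=t^Nm(A)$. Hence
\begin{equation}\label{euler}
\int x\cdot\nabla g\,dm=-N\int g\,dm\qquad(g\in C_c^\infty(X)).
\end{equation}
The extension of $\mu_C$ is a multiple of Lebesgue measure on $C$.

\begin{de}[Unimodal measures]
A Radon measure $\rho$ on a finite dimensional vector space is \emph{$k$-unimodal} if $\lambda\mapsto\lambda^k\int g(\lambda u)\,d\rho(u)$ is nondecreasing on $(0,\infty)$ for each Borel $g\ge0$. Equivalently, $\rho(\lambda A)\ge\lambda^k\rho(A)$ for all Borel $A$ and $0<\lambda\le1$.
\end{de}

The second form shows that restriction to a ball centered at $0$ preserves this property. By a theorem of Olshen and Savage \cite{OS}, for every finite $k$-unimodal measure $\rho$ there is a finite positive measure $\pi$ such that, for all bounded Borel $g$,
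\begin{equation}\label{os}
\int g\,d\rho=\int\!\!\int_0^1 g(tu)\,t^{k-1}\,dt\,d\pi(u).
\end{equation}

\section{Scheme of proof of Theorems \ref{main} and \ref{round}}

Both lower bounds come from a reduction to plane sections. Let $z\in S$, let $\ell$ be norming at $z$, and let $u\in\ker\ell\setminus\{0\}$. For $\e>0$, let $T\in(0,\infty]$ be the supremum of those $t$ for which the arc $\{\overline{z+su}:0\le s\le t\}$ stays within distance $\e$ of $z$. Define
\begin{equation}\label{W}
W(\e)=\inf_{z,\ell,u}\ \frac{\int_0^T t^{k-1}\|z+tu\|^{-N}\,dt}{\int_0^\infty t^{k-1}\|z+tu\|^{-N}\,dt}.
\end{equation}
The integrals converge because $k<N$.

\begin{theo}\label{plane}
For every norm, the waist of $S(X)$ relative to $\R^k$ is at least $W$.
\end{theo}

The general plan is Gromov's localization \cite{Gr}, as developed in \cite{Me1,Me2,Kl}.
\begin{itemize}
\item We parametrize the arc in \eqref{W} by the line through its endpoints. All our estimates for $W$ then come from the behavior of the norm on this line. No Euclidean approximation of the norm is made, which removes the main source of loss in \cite{Me2}.
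\item We define a notion of center for a measure on $S$, such that the $\e$-ball around a center has measure at least $W(\e)$.
\item We assign a point continuously to each convex cone, and we cut $X$ into thin cones whose points have the same image under $f$.
\item We show that these points converge to centers of the limit measures. The argument rests on a differential inequality which holds whatever the dimension of the limit, so degenerate pieces need no separate treatment.
\end{itemize}

\section{Measures of balls around a center}

\subsection{Estimates Along a Chord}

For $0\le d<1$ and a positive function $\psi$ on $[0,\infty)$, put
\[
I(d,\psi)=\frac{\int_0^1s^{k-1}(1-ds)^{n-k}\psi(s)^{-N}\,ds}{\int_0^{1/d}s^{k-1}(1-ds)^{n-k}\psi(s)^{-N}\,ds},
\]
with $1/0=\infty$.

\begin{lem}\label{chord}
Suppose that $T<\infty$, and let $x=\overline{z+Tu}$, so that $\|x-z\|=\e$. Put
\[
d=1-\ell(x)\in[0,1),\qquad\psi(s)=\|z+s(x-z)\|.
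\]
Then the quotient in \eqref{W} equals $I(d,\psi)$. Moreover $I(d,\psi)\ge I(d_0,\psi_0)$ whenever $0\le d_0\le d$, $\psi_0\ge\psi$ on $[0,1]$, and $0<\psi_0\le\psi$ on $[1,\infty)$.
\end{lem}

\begin{proof}
We have $x=(1-d)(z+Tu)$, and so
\[
z+s(x-z)=(1-ds)(z+tu),\qquad t=\frac{T(1-d)s}{1-ds}.
\]
This substitution sends $s=1$ to $t=T$ and $[0,1/d)$ onto $[0,\infty)$. Its derivative is $T(1-d)(1-ds)^{-2}$. The first claim follows.

Extend the integrand of $I(d,\psi)$ by $0$ beyond $1/d$. Its ratio to the integrand of $I(d_0,\psi_0)$ is at least $\big(\frac{1-d}{1-d_0}\big)^{n-k}$ on $(0,1]$, and at most this number on $[1,1/d_0)$. This gives the second claim.
\end{proof}

\begin{lem}\label{estimates}
The function $W$ satisfies inequalities (a), (b), (c) of Theorem \ref{main}, and $W(\e)\ge\Omega(\e/2)$. If \eqref{bcl} holds, then $W(\e)\ge w_E(\e/K)$.
\end{lem}

\begin{proof}
If $T=\infty$ the quotient in \eqref{W} is $1$, so we only have to estimate $I(d,\psi)$. The function $\psi$ is convex and $\psi(0)=\psi(1)=1$. Thus $\psi\le1$ on $[0,1]$ and $\psi\ge1$ on $[1,\infty)$.

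\emph{Inequality (a).} Since $1-d/2=\ell(\frac{x+z}2)\le1-\delta(\e)$, we have $p=2\delta(\e)\le d$. If $p>0$, then
\[
I(d,\psi)\ge I(p,1)=\frac{\int_0^pt^{k-1}(1-t)^{n-k}\,dt}{\int_0^1t^{k-1}(1-t)^{n-k}\,dt}=\sum_{j=k}^n\binom njp^j(1-p)^{n-j}.
\]
If $p=0$ there is nothing to prove.

\emph{Inequality (b).} Let $\e\le\e_0$, and choose $R>1$ with $\psi(R)=1+k/n$. We claim that $R\e\le2\e_0$. This is clear if $R\le2$. Otherwise $\psi(R/2)\ge1$. The points $z$ and $z+R(x-z)$ lie in $\psi(R)B$, at distance $R\e$, and their midpoint has norm at least $1$. Therefore
\[
\delta\big(R\e/\psi(R)\big)\le1-1/\psi(R)\le k/n,
\]
and $R\e\le\psi(R)\e_0\le2\e_0$, as claimed.

By convexity, $\psi(s)\ge1+\frac{ks}{nR}$ for $s\ge R$. Take $d_0=0$, and let $\psi_0$ be $1$ on $[0,R]$ and $1+\frac{ks}{nR}$ beyond $R$. Since
\[
k\int_0^\infty s^{k-1}\Big(1+\frac{ks}{nR}\Big)^{-N}ds=R^k\Big(\frac nk\Big)^k\binom nk^{-1}\le R^k,
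\]
we obtain $I(d,\psi)\ge1/(2R^k)$, which gives (b).

\emph{Inequality (c).} Take $d_0=0$ and $\psi_0(s)=\max\{1,s\e-1\}$. Then
\[
k\int_0^\infty s^{k-1}\psi_0^{-N}\,ds\le\e^{-k}\Big(2^k+k\int_2^\infty\frac{t^{k-1}\,dt}{(t-1)^{k+1}}\Big)=\e^{-k}(2^{k+1}-1),
\]
and (c) follows.

\emph{The bound $\Omega(\e/2)$.} For $\e\le\e_0$ this is (b). Let $\e>\e_0$, so that $n\delta(\e)>k$. We may assume $2\delta(\e)<1$, since otherwise $W(\e)=1$. By (a),
\begin{equation}\label{tail}
1-W(\e)\le\sum_{j=0}^n2^{k-1-j}\binom njp^j(1-p)^{n-j}=2^{k-1}(1-\delta(\e))^n\le\tfrac12e^{k-n\delta(\e)}.
\end{equation}
Hence $W(\e)\ge\frac12$, which suffices for $\e\le2\e_0$. For $\e>2\e_0$, use \eqref{tail} and $n\delta(\e)\ge2n\delta(\e/2)\ge k+n\delta(\e/2)$.

\emph{The $2$-uniformly convex case.} Put $\beta=\e/K$. By \eqref{bcl}, the function
\[
\psi(s)^2-\big(1-\beta^2s(1-s)\big)
\]
is convex. It vanishes at $0$ and $1$, so it is nonpositive on $[0,1]$ and nonnegative on $[1,\infty)$. Also $1-ds=\ell(z+s(x-z))\le\psi(s)$. Letting $s\downarrow0$ we find $d\ge\beta^2/2$, and in particular $\beta<\sqrt2$. So Lemma \ref{chord} applies with
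\[
d_0=\beta^2/2,\qquad\psi_0(s)=\sqrt{1-\beta^2s(1-s)}.
\]
These are exactly the data of a chord of length $\beta$ in a Euclidean sphere. By the first part of Lemma \ref{chord}, $I(d_0,\psi_0)$ is the quotient \eqref{W} for a Euclidean norm and radius $\beta$. With $|u|=1$ and $t=\tan\theta$, this quotient is $w_E(\beta)$.
\end{proof}

\subsection{Centers of Measures}

Let $\ell$ be norming at $z\in S$, and let $\nu$ be a probability measure on $S\cap\{\ell>0\}$. Define a Radon measure $\rho$ on $\ker\ell$ by
\[
\int g\,d\nu=\int g(\overline{z+u})\,\|z+u\|^{-N}\,d\rho(u).
\]
The homogeneous extension $m$ of $\nu$ is then given by
\begin{equation}\label{slice}
\int G\,dm=\int\!\!\int_0^\infty G\big(t(z+u)\big)\,Nt^{N-1}\,dt\,d\rho(u).
\end{equation}

\begin{de}
A point $z\in S$ is a \emph{$k$-center} of a probability measure $\nu$ on $S$ if, for some norming functional $\ell$ at $z$, we have $\nu\{\ell>0\}=1$ and $\rho$ is $k$-unimodal.
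\end{de}

\begin{lem}\label{ball}
If $z$ is a $k$-center of $\nu$, then $\nu\{x:\|x-z\|\le\e\}\ge W(\e)$ for all $\e>0$.
\end{lem}

\begin{proof}
Let
\[
g(u)=\big(\mathbf 1_{\{\|\overline{z+u}-z\|\le\e\}}-W(\e)\big)\,\|z+u\|^{-N}.
\]
We must show that $\int g\,d\rho\ge0$. We claim that $\int_0^1g(tu)t^{k-1}dt\ge0$ for every $u$. If $u=0$ or $T\ge1$, the integrand is nonnegative. If $T<1$, the integral is at least
\[
\int_0^Tt^{k-1}\|z+tu\|^{-N}dt-W(\e)\int_0^\infty t^{k-1}\|z+tu\|^{-N}dt\ge0.
\]
By \eqref{os}, $\int_{|u|\le R}g\,d\rho\ge0$ for each $R$. As $g$ is $\rho$-integrable, we can let $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{plane}}

Suppose first that $k=n$. The Borsuk-Ulam theorem gives $z\in S$ with $f(z)=f(-z)$. Let $\ell$ be norming at $z$. The points $\pm z$ are $n$-centers of the normalized restrictions of $\mu$ to $\{\pm\ell>0\}$, because $\rho$ is then a multiple of Lebesgue measure on $\ker\ell$. Lemma \ref{ball} settles this case. In the rest of the section, $k<n$.

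\subsection{Partitions Into Pancakes}

From now on, a \emph{cone} is a closed convex cone with nonempty interior.

\begin{de}
A cone $C$ is a \emph{$\tau$-pancake} if there is a linear subspace $E$ of dimension $k+1$ such that every $v\in C$ is at Euclidean distance at most $\tau|v|$ from $E$.
\end{de}

The next two lemmas are variants of Gromov's partition theorem, and we follow Klartag's treatment \cite[Section 3]{Kl}. We give proofs because we need a form in which the pieces may have unequal measures.

\begin{lem}\label{pancake}
For each $\tau>0$ there are subspaces $H_1,\dots,H_J$ of dimension $k+1$ such that every cone whose interior misses $H_1^\perp,\dots,H_J^\perp$ is a $\tau$-pancake.
\end{lem}

\begin{proof}
Take a dense sequence $(H_j)$ in the Grassmannian, and suppose that for every $J$ there is a counterexample $C_J$. Along a subsequence, $C_J\cap\{|v|\le1\}$ has a Hausdorff limit. This limit lies in no subspace of dimension $k+1$, so it contains linearly independent points $p_0,\dots,p_{k+1}$.

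Consider the $(k+1)$-dimensional subspaces $H$ such that the orthogonal projections of the $p_i$ to $H$ form a simplex with $0$ in its interior. They form an open set. It is nonempty, as it contains the orthogonal complement of $\sum p_i$ in the span of the $p_i$. So it contains some $H_j$. For large $J$ in the subsequence, $C_J$ has interior points so close to the $p_i$ that one of their convex combinations projects to $0$ in $H_j$. This is a contradiction.
\end{proof}

\begin{lem}\label{partition}
Let $F$ be a bounded map from cones to $\R^k$, such that $F(C_i)\to F(C)$ whenever $\mathbf 1_{C_i}\to\mathbf 1_C$ almost everywhere. For every $\tau>0$, the space $X$ can be partitioned, up to a null set, into finitely many $\tau$-pancakes on which $F$ takes the same value.
\end{lem}

\begin{proof}
We use the following form of the Borsuk-Ulam theorem \cite[Theorem 2.1]{Kl}. Let a finite group $G$ act smoothly and freely on a closed connected manifold $\mathcal M$, and by linear isometries on a Euclidean space $\mathcal V$ of the same dimension. Suppose that some smooth equivariant map $\mathcal M\to\mathcal V$ has $0$ as a regular value and vanishes on exactly one orbit. Then every continuous equivariant map $\mathcal M\to\mathcal V$ has a zero.

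Take $H_1,\dots,H_J$ from Lemma \ref{pancake}. Let $G$ be the automorphism group of the rooted binary tree of depth $J$; it has order $2^{2^J-1}$. A point of $\mathcal M$ assigns a unit vector $u_\alpha\in H_j$ to each vertex $\alpha$ of depth $j\ge1$, with opposite vectors at siblings. A point of $\mathcal V$ assigns a vector of $\R^k$ to each such vertex, again with opposite vectors at siblings. Thus $\mathcal M\cong(\mathbb S^k)^{2^J-1}$ and $\dim\mathcal V=\dim\mathcal M$. The group acts on both by permuting vertices. It acts freely on $\mathcal M$, because a nontrivial automorphism exchanges some pair of siblings. Choose linear surjections $H_j\to\R^k$ and apply them to the $u_\alpha$. The resulting equivariant map has exactly $2^{2^J-1}$ zeros, all regular, and they form one orbit.

For a leaf $\omega$, let $C_\omega$ be the intersection of the half-spaces $\{u_\alpha\cdot x\ge0\}$ along the path from the root to $\omega$, and let $t_\omega=\mu(C_\omega\cap S)$. These sets partition $X$ up to a null set, and those with $t_\omega>0$ are $\tau$-pancakes. The vector $t_\omega F(C_\omega)$, understood as $0$ when $t_\omega=0$, is continuous on $\mathcal M$. Put
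\[
y=\sum_\omega t_\omega F(C_\omega),\qquad A_\alpha=\sum_{\omega}t_\omega\big(F(C_\omega)-y\big),
\]
where the second sum is over the leaves of the subtree with root $\alpha$. If $\alpha'$ denotes the sibling of $\alpha$, then $(A_\alpha-A_{\alpha'})_\alpha$ is a continuous equivariant map to $\mathcal V$, so it has a zero. At the root, $A$ vanishes identically. Descending the tree, we see that at this zero all the $A_\alpha$ vanish. So $F(C_\omega)=y$ whenever $t_\omega>0$.
\end{proof}

\subsection{A Continuous Center Map}

In \cite{Me1,Me2} centers are selected from the points which maximize the measure of a small ball. We use a Gaussian version of this idea, and we maximize over $B$ instead of $S$.

\begin{de}
Let $C$ be a cone, $m$ the homogeneous extension of $\mu_C$, and $r>0$. Put
\[
\phi(x)=\int e^{-|x-v|^2/(2r^2)}\,dm(v).
\]
We denote by $c_r(C)$ the point of $B$ at which $\log\phi(x)-r|x|^2$ is maximal.
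\end{de}

The function $\phi$ is smooth and positive, and it is log-concave by Pr\'ekopa's theorem. So the maximizer is unique. If $\mathbf 1_{C_i}\to\mathbf 1_C$ almost everywhere, the corresponding functions $\phi$ converge uniformly on $B$, by dominated convergence. Hence $c_r(C_i)\to c_r(C)$.

\subsection{Convergence of the Centers}

\begin{prop}\label{limit}
Let $r_i\to0$, and let $C_i$ be an $r_i^2$-pancake. Suppose that $z_i=c_{r_i}(C_i)$ tends to $z$ and that $\mu_{C_i}$ tends weakly to $\nu$. Then $z\in S$, and $z$ is a $k$-center of $\nu$.
\end{prop}

\begin{proof}
Let $m_i$ and $m$ be the homogeneous extensions of $\mu_{C_i}$ and $\nu$. Then $m_i\to m$ vaguely. Let $\phi_i$ be the function used to define $z_i$, and let $E_i$ be the subspace associated with the pancake $C_i$. Write $P_i$ and $P_i^\perp$ for the orthogonal projections to $E_i$ and $E_i^\perp$. We pass to subsequences freely.

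\emph{Step 1: bounds at the maximum.} Put $\xi_i=\nabla\log\phi_i(z_i)-2r_iz_i$. Maximality gives $\xi_i\cdot(x-z_i)\le0$ for $x\in B$, that is, $\xi_i\cdot z_i=\|\xi_i\|_*$. By homogeneity of $m_i$,
\[
\phi_i(tz_i)=t^N\int e^{-t^2|z_i-v|^2/(2r_i^2)}\,dm_i(v).
\]
Taking the logarithmic derivative at $t=1$, we find
\[
0\le\|\xi_i\|_*=N-r_i^{-2}Q_i-2r_i|z_i|^2,
\]
where $Q_i$ is the mean of $|z_i-v|^2$ for a probability measure on $C_i$. So the $\xi_i$ are bounded, and some point of $C_i$ is within Euclidean distance $\sqrt N r_i$ of $z_i$. In particular $|P_i^\perp z_i|=O(r_i)$. We may assume that
\[
\xi_i\to\xi,\qquad e^{-|P_i^\perp z_i|^2/(2r_i^2)}\to\gamma>0.
\]
Put $\Lambda=\xi\cdot z=\|\xi\|_*$.

\emph{Step 2: approximation of $m$ in dimension $k+1$.} Let $\sigma_i$ be the measure on the affine space $z_i+E_i$ with Lebesgue density $(2\pi r_i^2)^{-(k+1)/2}\phi_i$. We claim that $\sigma_i\to\gamma m$ vaguely. For $g\in C_c(X)$, Fubini's theorem gives $\int g\,d\sigma_i=\int g_i\,dm_i$, where
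\[
g_i(v)=e^{-|P_i^\perp(z_i-v)|^2/(2r_i^2)}\ \mathbb E\,g\big(P_i^\perp z_i+P_iv+r_i\Gamma_i\big)
\]
and $\Gamma_i$ is a standard Gaussian vector of $E_i$. On $C_i$ we have $|P_i^\perp v|\le r_i^2|v|$. Hence, for each $R$, the supremum of $|g_i-\gamma g|$ on $C_i\cap\{|v|\le R\}$ tends to $0$. Fix $R$ large in terms of the support of $g$. For large $i$ and $v\in C_i$ with $|v|>R$, we have $g(v)=0$ and
\[
|g_i(v)|\le\|g\|_\infty\,\mathbb P\big(r_i|\Gamma_i|\ge|v|/4\big).
\]
The $m_i$-integral of the right side is $O(r_i^N)$, because $m_i(tB)=t^N$. The claim follows.

\emph{Step 3: a differential inequality.} Since $\log\phi_i$ is concave,
\[
(x-z_i)\cdot\nabla\log\phi_i(x)\le(x-z_i)\cdot\nabla\log\phi_i(z_i).
\]
The vector field $x-z_i$ is tangent to $z_i+E_i$ and has divergence $k+1$ there. So for $0\le g\in C_c^\infty(X)$, integration by parts gives
\[
-\int(x-z_i)\cdot\nabla g\,d\sigma_i\le\int g\,\big[k+1+(x-z_i)\cdot(\xi_i+2r_iz_i)\big]\,d\sigma_i.
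\]
We pass to the limit, divide by $\gamma$, and use \eqref{euler}:
\[
-\int z\cdot\nabla g\,dm\ge\int g\,(n-k+\Lambda-\xi\cdot x)\,dm.
\]
Now replace $g(x)$ by $g(x/t)$ and use the homogeneity of $m$. Writing $\partial_z$ for the derivative in the direction $z$, we obtain, in the sense of distributions,
\begin{equation}\label{diff}
\partial_zm\ge t\,(n-k+\Lambda-t\,\xi\cdot x)\,m\qquad\text{for all }t>0.
\end{equation}

A nonnegative distribution is a measure, so $\partial_zm$ is locally a finite signed measure. Decompose it as $hm+m_s$, with $m_s$ singular with respect to $m$. By \eqref{diff}, $m_s\ge0$, and for $m$-almost every $x$,
\[
\infty>h(x)\ge t\,(n-k+\Lambda-t\,\xi\cdot x)
\]
for all rational, hence all real, $t>0$. Since $n>k$, letting $t\to\infty$ shows that $\xi\cdot x>0$ for $m$-almost every $x$. In particular $\xi\ne0$. It follows that $z\in S$, that $\ell(x)=\xi\cdot x/\Lambda$ is norming at $z$, and that $\nu\{\ell>0\}=1$. The choice $t=1/\ell(x)$ now gives
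\begin{equation}\label{key}
\ell\,\partial_zm\ge(n-k)\,m\qquad\text{on }\{\ell>0\}.
\end{equation}

\emph{Step 4: unimodality.} Let $0\le G\in C_c^\infty(\{\ell>0\})$. Since $\ell(z)=1$, inequality \eqref{key} says that $-\int\ell\,\partial_zG\,dm\ge(N-k)\int G\,dm$. With \eqref{euler} this gives
\[
\int\big[kG+(x-\ell(x)z)\cdot\nabla G\big]\,dm\ge0.
\]
Take $G(t(z+u))=\chi(t)g(u)$, with $0\le g\in C_c^\infty(\ker\ell)$ and a nonzero $0\le\chi\in C_c^\infty(0,\infty)$. By \eqref{slice},
\[
\int(kg+u\cdot\nabla g)\,d\rho\ge0.
\]
Applied to $g(\lambda\,\cdot)$, this says that $\lambda^k\int g(\lambda u)\,d\rho(u)$ has nonnegative derivative in $\lambda$. An inequality between Radon measures which holds on smooth test functions holds on all nonnegative Borel functions. So $\rho$ is $k$-unimodal.
\end{proof}

\subsection{End of the Proof}

Extend $f$ continuously to $B$ by $f(tx)=tf(x)$ for $x\in S$, $0\le t\le1$. For $r_i=1/i$, apply Lemma \ref{partition} with $\tau=r_i^2$ and $F=f\circ c_{r_i}$. We get partitions $\Pi_i$ and common values $y_i$. We may assume that $y_i\to y$.

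Fix $\e,\eta>0$. We claim that for large $i$, every $C\in\Pi_i$ satisfies
\[
\mu_C\big(f^{-1}(y)+(\e+\eta)\big)\ge W(\e)-\eta.
\]
If not, choose pieces $C_i$ which violate this along a subsequence, with $c_{r_i}(C_i)\to z$ and $\mu_{C_i}\to\nu$. By Proposition \ref{limit}, $z$ lies on $S$ and is a $k$-center of $\nu$. Also $f(z)=\lim y_i=y$. Weak convergence and Lemma \ref{ball} give
\[
\liminf_i\mu_{C_i}\{\|x-z\|<\e+\eta\}\ge\nu\{\|x-z\|\le\e\}\ge W(\e),
\]
which is a contradiction.

Summing over the pieces, we get $\mu(f^{-1}(y)+(\e+\eta))\ge W(\e)-\eta$. The fiber is compact, so we can let $\eta\to0$. This proves Theorem \ref{plane}. Theorem \ref{main} and the lower bound in Theorem \ref{round} follow by Lemma \ref{estimates}.\qed

\section{Can the bounds be improved?}

All our examples are norms on $\R^{N-k}\times\R^k$, with the map $f(a,b)=b$. In each case $\|(a,b)\|\ge|b|$, so that
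\begin{equation}\label{slab}
f^{-1}(y)+\e\subset\{(a,b):|b-y|\le\e\}.
\end{equation}
When the unit ball has the form $\{|a|^2+M(|b|)\le1\}$, the law of $b$ under $\mu$ has density
\begin{equation}\label{density}
D(b)=A\,\big(1-M(t)\big)^{\frac{N-k}2-1}\Big(1-M(t)+\frac{tM'(t)}2\Big),\qquad t=|b|,
\end{equation}
on $\{M<1\}$, where $A$ is a constant. Indeed, put $R=\sqrt{1-M}$ and parametrize the ball by $s\,(R(|b|)\theta,b)$, with $0\le s\le1$ and $|\theta|=1$. The Jacobian is $s^{N-1}R^{N-k-1}(R-tR')$.

\subsection{Proof of Theorem \ref{optimal}}

Figiel's inequality \eqref{figiel} is known to characterize moduli of convexity up to equivalence \cite{GH}. We need a realization for which the measure can be computed.

\emph{The space.} Put $q(t)=\sup_{0<s\le t}\delta(s)/s^2\le\frac14$. Define $\Phi$ on $[0,\infty)$ by $\Phi(0)=0$, by $\Phi'(t^2)=q(t)$ for $t\le\frac12$, and by requiring it to be affine on $[\frac14,\infty)$ with $\Phi(1)=1$. The last slope lies in $[\frac54,\frac43]$. So $\Phi$ is convex and $0\le\Phi'\le\frac43$. Let $M(t)=\Phi(t^2)$. We have $M(t)\le t^2$ on $[0,1]$, and
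\begin{equation}\label{M}
\begin{aligned}
M(t)&\ge\tfrac34t^2q(t/2)\ge3\delta(t/2)&&(t\le1),\\
M(t)&\le t^2q(t)\le\min\{L\delta(t),\tfrac1{16}\}&&(t\le\tfrac12).
\end{aligned}
\end{equation}
Let $X'$ have unit ball $\{U\le1\}$, where $U(a,b)=|a|^2+M(|b|)$. Then $\max\{|a|,|b|\}\le\|(a,b)\|\le|(a,b)|$.

\emph{Its modulus.} Let $c\pm v$ be unit vectors with $\|v\|\ge\e/2$. Since $\Phi$ is convex and superadditive, the parallelogram identity gives $U(c)+U(v)\le1$. One of the two components of $v$ has length in $[\e/\sqrt8,1]$. Hence
\[
1-U(c)\ge U(v)\ge M(\e/\sqrt8)\ge3\delta(\e/6).
\]
For a unit vector $x$, the derivative of $s\mapsto U(sx)$ on $[0,1]$ is at most $6$. So $1-U(c)\le6(1-\|c\|)$, and $1-\|c\|\ge\frac12\delta(\e/6)\ge\delta(\e/12)$.

\emph{The fibers.} Put $C_0=100L$. We may assume $C_0\e\le2$, since otherwise $\Omega(C_0\e)=1$.

Suppose that $k=n$. Then $\e_0=2$, and each fiber has at most two points. The segments from $0$ to the $\e$-ball around $x\in S(X')$ lie in $[0,x]+\e B$, which is covered by at most $1/\e$ translates of $2\e B$. So $\mu(f^{-1}(y)+\e)\le4(2\e)^n\le\Omega(C_0\e)$.

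Suppose that $k<n$. The last factor in \eqref{density} lies in $[1,3]$, because $M(t)\le tM'(t)/2\le\frac43$. Hence
\[
D\le3A\ \text{ everywhere},\qquad D(b)\ge Ae^{-nM(|b|)}\ \text{ for }|b|\le\tfrac12.
\]
Let $v_k$ be the volume of the Euclidean unit ball of $\R^k$, and let $P=\mu\{|b-y|\le\e\}$. Then $P\le3Av_k\e^k$. For $t=\e_0/(4L)$, \eqref{M} gives $M(t)\le L\delta(t)\le\delta(Lt)\le k/n$. Integrating $D$ over $\{|b|\le t\}$, we get $Av_kt^ke^{-k}\le1$. Therefore
\[
P\le3\,(4eL\e/\e_0)^k\le\tfrac12(C_0\e/\e_0)^k.
\]
By \eqref{slab}, this settles the case $C_0\e\le\e_0$.

Finally let $\e_0<C_0\e\le2$. The set $\{|b|\le4\e,\ |b-y|>\e\}$ has volume at least $3v_k\e^k$. So $1-P\ge Pe^{-nM(4\e)}$, and hence $1-P\ge\frac12e^{-nM(4\e)}$. We have
\[
M(4\e)\le L\delta(4\e)\le\tfrac1{25}\delta(C_0\e),\qquad n\delta(C_0\e)>k\ge1.
\]
As $\log2+\frac1{25}<1$, it follows that $1-P\ge e^{-n\delta(C_0\e)}$.\qed

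\subsection{The Constant in Theorem \ref{round}}

Put $\kappa=K^{-2}$ and
\[
\|(a,b)\|^2=\max\{|a|^2+\kappa|b|^2,\ \kappa|a|^2+|b|^2\}.
\]
This is $\kappa|(a,b)|^2$ plus a convex function, and $\|\cdot\|\le|\cdot|$. So \eqref{bcl} holds.

Fix $k$ and let $n\to\infty$. The unit ball lies in the ellipsoid $|a|^2+\kappa|b|^2\le1$. It coincides with the ellipsoid in the region $|b|\le|a|$, which carries a fraction $1-o(1)$ of the volume of the ellipsoid. So the two conical measures are at total variation distance $o(1)$, and under $\mu$ the vector $\sqrt n\,b/K$ converges in law to a standard Gaussian vector $\Gamma$ of $\R^k$. Among balls of a given radius, the centered one has the largest Gaussian measure. By \eqref{slab},
\[
\limsup_{n\to\infty}\ \sup_y\mu\big(f^{-1}(y)+K/\sqrt n\big)\le\mathbb P(|\Gamma|\le1).
\]
On the other hand, $w_E\big(K/(K'\sqrt n)\big)$ tends to $\mathbb P(|\Gamma|\le K/K')$, which is larger if $K'<K$. This completes the proof of Theorem \ref{round}.\qed

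\subsection{No Exact Comparison for a General Modulus}

Condition \eqref{bcl} implies $\delta(\e)\ge\delta_E(\e/K)$. It is therefore natural to ask whether the single inequality $\delta(\e)\ge\delta_E(\beta)$ always yields a fiber with $\mu(f^{-1}(y)+\e)\ge w_E(\beta)$. It does not, even if the fiber is allowed to depend on $\e$.

\begin{prop}
Let $k=1$ and $\e=\frac14$. For all large $n$ there are a uniformly convex space $X$ of dimension $n+1$ and a linear form $f$ such that
\[
\sup_y\mu(f^{-1}(y)+\e)<w_E(\beta),\qquad\text{where }\delta_E(\beta)=\delta(\e).
\]
\end{prop}

\begin{proof}
Let $V$ be the piecewise linear interpolation of $16t^2$ with nodes $\frac12\mathbb Z$. It is even and convex, and $V(t)-16t^2$ has period $\frac12$. Hence
\begin{equation}\label{V}
\tfrac12\big(V(t+h)+V(t-h)\big)-V(t)\ge4\qquad(t\in\R,\ h\ge\tfrac12).
\end{equation}
Let the unit ball be $\{U\le1\}$, where $U(a,b)=|a|^2+M(|b|)$ and
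\[
M(t)=\tfrac2nV(4t)+4(t-\tfrac12)_+^2+t^2/n^2.
\]
It is strictly convex. The maximum of $|b|$ on it is at most $1$ and tends to $1$.

We claim that $\liminf_n n\delta(\frac14)\ge4$. Along a sequence $n\to\infty$, consider unit vectors $c\pm v$ with $\|v\|\ge\frac18$ and $1-\|c\|=O(1/n)$. Write $c=(c_a,c_b)$ and $v=(v_a,v_b)$. Then
\[
\tfrac12\big(U(c+v)+U(c-v)\big)-U(c)=1-U(c)=O(1/n),
\]
and each convex summand of $U$ contributes a nonnegative amount to the left side. The summand $|a|^2$ shows that $|v_a|\to0$, so $|v_b|\ge\frac18-o(1)$. The summand $4(|b|-\frac12)_+^2$ then shows that $|c_b|\le\frac38+o(1)$. Thus the derivative of $s\mapsto U(s\overline c)$ on $[\|c\|,1]$ is at most $2+o(1)$. By \eqref{V},
\[
\frac{8-o(1)}n\le1-U(c)\le(2+o(1))(1-\|c\|),
\]
which proves the claim. Since $\delta_E(\beta)\sim\beta^2/8$ at $0$, we get $\liminf n\beta^2\ge32$. For a standard Gaussian variable $\Gamma$, it follows that
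\[
\limsup_n\big(1-w_E(\beta)\big)\le\mathbb P(|\Gamma|>\sqrt{32})\le\frac{e^{-16}}{\sqrt{16\pi}}<\frac{e^{-16}}7.
\]

By \eqref{density} and dominated convergence, the law of $4b$ converges in total variation to the law with density proportional to $e^{-V}$ on $[-2,2]$. This density is even and decreasing in $|t|$. We have $V(t)\ge8|t|$, and $V(t)=16+40(t-1)$ on $[1,\frac32]$. By \eqref{slab},
\[
\liminf_n\ \inf_y\big(1-\mu(f^{-1}(y)+\tfrac14)\big)\ge\frac{\int_1^2e^{-V}}{\int_0^2e^{-V}}\ge\frac{e^{-16}(1-e^{-20})}5>\frac{e^{-16}}6.\qedhere
\]
\end{proof}

\section{Comparison with the inequalities of Memarian and Gromov-Milman}

The bound of \cite{Me2} is $1/(1+\Theta)$, where
\[
\Theta=\big(1-2\delta(\e/2)\big)^{n-k}(k+1)^{k+1}\,\frac{\int_{\theta_2}^{\pi/2}\sin^{k-1}t\,dt}{\int_0^{\theta_1}\sin^{k-1}t\,dt},\qquad\theta_j=2\arcsin\frac{j\e}{8\sqrt{k+1}}.
\]

\begin{prop}
For all $1\le k\le n$ and $0<\e\le2$, one of the bounds (a), (c) of Theorem \ref{main} is strictly larger than $1/(1+\Theta)$.
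\end{prop}

\begin{proof}
We have $\theta_1\le\e/5$, so the denominator is at most $(\e/5)^k/k$. Since $\sin\theta_2\le(k+1)^{-1/2}$, the numerator is at least $\pi/4$ for $k=1$, and at least $(1-\sin^k\theta_2)/k\ge2/(3k)$ for $k\ge2$. With $(k+1)^{k+1}\ge4^k$ this gives
\[
\Theta\ge\tfrac23\,(20/\e)^k\big(1-2\delta(\e/2)\big)^{n-k}.
\]
If $\e\le\e_0$, then $2\delta(\e/2)\le k/n$ and the last factor is at least $e^{-k}$. So $\Theta>2(2/\e)^k$, and (c) is better. If $\e>\e_0$, let $w$ be the right side of (a). Either $w=1$, or the computation \eqref{tail} gives $w\ge\frac12$ and
\[
\frac{1-w}w\le2^k(1-\delta(\e))^n\le2^k\big(1-2\delta(\e/2)\big)^{n-k}<\Theta.\qedhere
\]
\end{proof}

The gain is largest in high codimension. Fix $\delta$ and $\e\le2$, and let $n\to\infty$ with $k/n\to\alpha$, where $0<\alpha<2\delta(\e)$. Then $1/(1+\Theta)$ tends to $0$ faster than exponentially, while (a) tends to $1$ exponentially fast. For $\ell_q^{n+1}$ with $q\ge2$, Clarkson's inequality $\delta(\e)\ge(\e/2)^q/q$ gives $\e_0\le3(k/n)^{1/q}$. So half of the sphere lies within distance $3(k/n)^{1/q}$ of a single fiber.

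For $k=1$, inequality (a) reads
\[
\mu(f^{-1}(y)+\e)\ge1-\big(1-2\delta(\e)\big)_+^n\ge1-e^{-2n\delta(\e)}.
\]
The rate $2\delta(\e)$ is the one in the Gromov-Milman inequality as sharpened by Arias-de-Reyna, Ball and Villa \cite{ABV}, whereas \cite{Me2} has $2\delta(\e/2)$ in its place. Isoperimetric inequalities for uniformly convex balls, which are codimension one counterparts of (b), are due to E.~Milman and Sodin \cite{MS}. Inequality (c) is a counterpart for spheres of the bound $\e^k$ proved for unit balls by Akopyan and Karasev \cite{AK}, following Klartag \cite{Kl}.

\end{document}
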